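\documentclass{amsart}
\usepackage{amsmath, amssymb}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bnu}{\boldsymbol{\nu}}
\DeclareMathOperator{\PE}{PE}
\DeclareMathOperator{\rank}{rank}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{M5-Brane Indices as Double Giant Graviton Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Bullimore--Mouland formula for the index of $N$ M5-branes
has a double giant graviton expansion, with coefficients given by one-leg
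vertices. The expansion converges in the R-charges for every $N\geq 1$.
In the conformal grading it holds to all orders at large $N$, and it converges
for every $N$ if the formula has the rotational symmetry of the index.
\end{abstract}

\maketitle

\section{Introduction}

In this work we determine how the instanton formula for the superconformal
index of $N$ M5-branes depends on $N$, and use this to study the double
giant graviton conjecture for the six-dimensional $(2,0)$ theory.

The index $\cI_N$ is a series in five variables with the relation $xy=p_1p_2Q$.
It has a limit $\cI_\infty$ as $N\to\infty$. The corrections at finite $N$ are
attributed to two kinds of wrapped M2-branes, and it is conjectured
\cite{AFI, Ima, HNO} that
\begin{equation}\label{eqn:GG}
\frac{\cI_N}{\cI_\infty}=\sum_{k,\ell\geq 0}x^{kN}y^{\ell N}G_{k\ell},
\end{equation}
where the $G_{k\ell}$ do not depend on $N$. The terms $G_{10}$ and $G_{01}$ were
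predicted in \cite{AFI}. For expansions with one kind of brane see
\cite{GL, Ima}.

Recently Bullimore and Mouland \cite{BM, BM1} proposed an explicit formula
for $\cI_N$ as a sum over nested partitions. They also conjectured
\cite[Conjecture 3]{BM} that (\ref{eqn:GG}) converges, with $G_{k\ell}$ given by a
Donaldson--Thomas vertex and a stable pairs vertex sharing one leg.
They proved a version for plane partitions with a single column, checked
the dependence on $N$ for $2\leq N\leq 9$ to finite order, and suggested that
the general case should be an instance of Brion's theorem \cite{Bri}.

From now on $\cI_N$ denotes their explicit sum. It can be expanded in two ways.
The \emph{R-charge expansion} is in powers of $x$ and $y$, and is exact in
$p_1$ and $p_2$. The \emph{$t$-expansion}, used in \cite{BM}, gives $p_1,p_2,Q$
order $t^2$ and $x,y$ order $t^3$. We prove the following.
\begin{itemize}
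\item[(a)] In the R-charge expansion (\ref{eqn:GG}) converges for every $N\geq 1$,
and all the $G_{k\ell}$ are given by a one-leg formula
(Theorems \ref{thm:R} and \ref{thm:OneLeg}).
\item[(b)] The same $G_{k\ell}$ have $t$-expansions, and (\ref{eqn:GG}) holds in $t$
as an asymptotic expansion in $N$ to all orders (Theorem \ref{thm:t}).
\item[(c)] If the $\cI_N$ are symmetric in $p_1,p_2,Q$, then (\ref{eqn:GG})
converges in $t$ for every $N\geq 1$ (Theorem \ref{thm:t}).
\end{itemize}

Statements (a) and (b) are unconditional. We do not prove the symmetry assumed
in (c). The physical index has this symmetry, so the double expansion
in $t$ follows from the instanton formula \cite[Conjecture 1]{BM} and is no longer
a separate conjecture. Our one-leg formula has the form described in \cite{BM}.
The normalizations there are deferred to a companion paper that we have not
seen, but the coefficients in (\ref{eqn:GG}) are unique
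(Remark \ref{rmk:Unique}). We do not prove the two-leg formula
\cite[Conjecture 4]{BM}.

The argument has four steps.
\begin{itemize}
\item[Step 1] Write each term of $\cI_N$ as a power series in the quantities
$x^{g}$, where $g$ runs over the multiplicities of the partitions in it;
\item[Step 2] Sum over the multiplicities and take partial fractions;
\item[Step 3] Bound the monomials of $\cI_N$ by pushing an equivariant
$\chi_y$ genus forward to the Uhlenbeck space;
\item[Step 4] Encode Step 2 in an entire function, and compare three
gradings to pass to the $t$-expansion.
\end{itemize}
Step 2 is the use of Brion's formula anticipated in \cite{BM}. Step 3 combines
the push-forward of \cite{NY, LLZ} with the Koszul complex of a vector field
\cite{CL}. Giant graviton terms have been read off as residues of a grand
canonical series before; see e.g.\ \cite{CDMMS}. The new points are Step 1,
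which makes Step 2 converge, and Step 4.

In Section \ref{sec:Prelim} we fix notation. We prove (a) in Sections
\ref{sec:Chains} and \ref{sec:Vertex}. Section \ref{sec:Framed} contains the
geometric input, and (b) and (c) are proved in Section \ref{sec:t}.
In Section \ref{sec:Examples} we compute the terms with one kind of brane
and derive a recursion in $N$.

\section{Preliminaries}\label{sec:Prelim}

In this section we state the instanton formula and describe the two expansions.

\subsection{The instanton formula}
We take $p_1,p_2,x,y$ as independent variables and put
$$\hbar=p_1p_2,\quad \kappa=\frac{\hbar}{x},\quad Q=\frac{y}{\kappa},\quad
\Lambda=(1-p_1)(1-p_2),\quad (n)_x=\frac{1-x^n}{1-x}.$$
A bar inverts all variables. For an integer combination of monomials $m\neq 1$,
$$\PE\Big[\sum c_m m\Big]=\prod(1-m)^{-c_m}.$$
Here $1/\Lambda$ and $1/(1-x)$ are expanded in positive powers. For a box
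$s=(\alpha,\beta)$ and a partition $\lambda$, let $a_\lambda(s)=\lambda_\alpha-\beta$
and $l_\lambda(s)=\lambda^t_\beta-\alpha$. Define
$$f(w)=\frac{(1-w/x)(1-w/\kappa)}{(1-w)(1-w/\hbar)},$$
and for an $N$-tuple of partitions $\vec\lambda=(\lambda^1,\dots,\lambda^N)$,
$$W(\vec\lambda)=Q^{|\vec\lambda|}\prod_{i,j=1}^N\prod_{s\in\lambda^i}
f\big(x^{i-j}p_1^{-l_{\lambda^j}(s)}p_2^{a_{\lambda^i}(s)+1}\big).$$
The formula of \cite[(3)]{BM} is
\begin{equation}\label{eqn:BM}
\cI_N=\PE\Big[\frac{x-\hbar}{\Lambda}(N)_x\Big]
\sum_{\lambda^1\subseteq\cdots\subseteq\lambda^N}W(\vec\lambda).
\end{equation}

\subsection{The two expansions}
Let $K$ be the fraction field of $\bQ[[p_1,p_2]]$. Let $v_R$ be the order
of vanishing at $x=y=0$ on $K(x,y)$, and $F_R$ the completion of this field.
Let $v_t$ be the monomial valuation on $\bQ(p_1,p_2,x,y)$ with
$v_t(p_i)=2$ and $v_t(x)=v_t(y)=3$, and $F_t$ the completion.
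For distinct monomials $z,z'$ in $x,y$ and either valuation,
\begin{equation}\label{eqn:Dist}
v(z-z')=\min(v(z),v(z')).
\end{equation}

Let $\cR=\bZ[[p_1,p_2,Q,x,y]]/(xy-p_1p_2Q)$. It is a subring of both
$K[[x,y]]\subset F_R$ and $F_t$. A monomial $p_1^{c_1}p_2^{c_2}x^ay^b$ lies in $\cR$
if and only if
\begin{equation}\label{eqn:Cone}
a,\;b,\;a+c_1,\;a+c_2,\;b+c_1,\;b+c_2\;\geq 0.
\end{equation}
For sufficiency, factor out $Q^{\min(a,b)}$.

\section{Sums over Chains of Partitions}\label{sec:Chains}

In this section we rewrite the terms of (\ref{eqn:BM}) and prove the double
expansion in $F_R$.

\subsection{Characters of pairs of partitions}
Put
$$B_\lambda=\sum_{(\alpha,\beta)\in\lambda}p_1^{\alpha-1}p_2^{\beta-1},\qquad
D_\lambda=1-\Lambda B_\lambda,$$
$$T(\lambda,\mu)=\sum_{s\in\lambda}p_1^{-l_\mu(s)}p_2^{a_\lambda(s)+1}
+\sum_{s\in\mu}p_1^{l_\lambda(s)+1}p_2^{-a_\mu(s)}.$$
We use the standard identity (see the proof of \cite[Theorem 2.11]{NY})
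\begin{equation}\label{eqn:T}
T(\lambda,\mu)=\hbar B_\lambda+\bar B_\mu-\Lambda B_\lambda\bar B_\mu
=\frac{\hbar}{\Lambda}(1-D_\lambda\bar D_\mu).
\end{equation}

\begin{lemma}\label{lm:Const}
The monomial $1$ occurs in $T(\lambda,\mu)$ if and only if $\mu\not\subseteq\lambda$.
\end{lemma}

\begin{proof}
Every term of the first sum has a positive power of $p_2$. If
$\mu\subseteq\lambda$, every term of the second has a positive power of $p_1$.
Otherwise let $\alpha$ be the first row with $\mu_\alpha>\lambda_\alpha$.
Then $s=(\alpha,\mu_\alpha)$ has $a_\mu(s)=0$ and $l_\lambda(s)=-1$.
\end{proof}

Let $c(d)=0$ for $d<0$, $c(0)=1$, and $c(d)=x^d-x^{d-1}$ for $d>0$. Define
$$\mathsf T=\sum_{i,j}x^{i-j}T(\lambda^i,\lambda^j),\qquad
\cE=\sum_{i,j}c(i-j)T(\lambda^i,\lambda^j).$$

\begin{lemma}\label{lm:W}
Let $n=|\vec\lambda|$. For every tuple,
\begin{equation}\label{eqn:W1}
W(\vec\lambda)=(Qx^N)^n\prod_{w\in\mathsf T}\frac{1-w/x}{1-w},
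\end{equation}
and this vanishes unless $\lambda^1\subseteq\cdots\subseteq\lambda^N$.
For a nested tuple, $\cE$ has no constant term and no negative power of $x$, and
\begin{equation}\label{eqn:W2}
W(\vec\lambda)=y^n\PE[(1-\kappa^{-1})\cE].
\end{equation}
\end{lemma}

\begin{proof}
With $w'=\hbar/w$ one has
\begin{equation}\label{eqn:f}
f(w)=f(w')=x\,\frac{(1-w/x)(1-w'/x)}{(1-w)(1-w')}
=\kappa\,\frac{(1-w/\kappa)(1-w'/\kappa)}{(1-w)(1-w')}.
\end{equation}
The $Nn$ arguments $w$ in the definition of $W$, together with the
corresponding $w'$, are the monomials of $\mathsf T$. This gives (\ref{eqn:W1}).
By Lemma \ref{lm:Const} no denominator vanishes, and $x$ occurs in $\mathsf T$
if $\lambda^j\not\subseteq\lambda^{j+1}$ for some $j$.

Now let the tuple be nested. For $i>j$, the factors indexed by $(i,j)$ and $(j,i)$
combine to the product of $f(w)=\PE[(1-x^{-1})(1-\kappa^{-1})w]$ over
$w\in x^{i-j}T(\lambda^i,\lambda^j)$. For $i=j$ use the last expression in
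(\ref{eqn:f}). Since $Q\kappa=y$, we get (\ref{eqn:W2}). The part of $\cE$ of
degree zero in $x$ is
$\sum_iT(\lambda^i,\lambda^i)-\sum_iT(\lambda^{i+1},\lambda^i)$,
which has no constant term by Lemma \ref{lm:Const}.
\end{proof}

\subsection{Dependence on the multiplicities}
A nested $N$-tuple is the same as a chain
$\bnu=(\nu_0\subsetneq\cdots\subsetneq\nu_r)$, in which $\nu_0$ may be empty,
together with multiplicities $g_0,\dots,g_r\geq 1$ of sum $N$. The \emph{jumps} of
the chain are
$$\delta_0=D_{\nu_0},\qquad \delta_a=D_{\nu_a}-D_{\nu_{a-1}}\quad(1\leq a\leq r),
\qquad\delta_{r+1}=-D_{\nu_r}.$$
For new variables $u_0,\dots,u_r$ define
\begin{equation}\label{eqn:Phi}
\Phi_{\bnu}(u)=\PE\Big[\frac{\hbar-x}{\Lambda(1-x)}
\sum_{0\leq b<a\leq r+1}(1-u_b\cdots u_{a-1})\,\delta_a\bar\delta_b\Big].
\end{equation}

\begin{proposition}\label{prop:Jump}
We have $\Phi_{\bnu}\in K[[x,u_0,\dots,u_r]]$, and for $N\geq 1$,
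\begin{equation}\label{eqn:Jump}
\cI_N=\sum_{\bnu}\sum_{\substack{g_0+\cdots+g_r=N\\ g_a\geq 1}}
y^{\sum g_a|\nu_a|}\,\Phi_{\bnu}(x^{g_0},\dots,x^{g_r}).
\end{equation}
\end{proposition}

\begin{proof}
The argument of $\PE$ in (\ref{eqn:Phi}) is a power series in $x$ and $u$.
By (\ref{eqn:T}) its value at $x=u=0$ is
$$-\frac{\hbar}{\Lambda}+\sum_{a=0}^rT(\nu_a,\nu_a)-\sum_{a=1}^{r}T(\nu_a,\nu_{a-1}).$$
By Lemma \ref{lm:Const} the plethystic exponential of this is an element of $K$.
The first claim follows.

Write $D_i=D_{\lambda^i}$ and set $D_0=D_{N+1}=0$. Since
$\sum_{i,j=1}^Nc(i-j)=(N)_x$, equation (\ref{eqn:T}) gives
\begin{eqnarray*}
&&\frac{x-\hbar}{\Lambda}(N)_x+(1-\kappa^{-1})\cE
\;=\;-\frac{\hbar-x}{\Lambda}\sum_{i,j}c(i-j)D_i\bar D_j\\
&=&\frac{\hbar-x}{\Lambda}\sum_{0\leq j<i\leq N}(i-j)_x\,(D_{i+1}-D_i)(\bar D_{j+1}-\bar D_j).
\end{eqnarray*}
The second equality is summation by parts, because $c$ is the second difference
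of $d\mapsto(\max(d,0))_x$. The difference $D_{i+1}-D_i$ equals $\delta_a$ at
$i=g_0+\cdots+g_{a-1}$ and vanishes at all other $i$. Now apply (\ref{eqn:W2}).
\end{proof}

\subsection{The double expansion}
Expand $\Phi_{\bnu}=\sum_{\bk}\Phi_{\bnu,\bk}\,u_0^{k_0}\cdots u_r^{k_r}$ with
$\Phi_{\bnu,\bk}\in K[[x]]$, and put $z_a=x^{k_a}y^{|\nu_a|}$.
The monomials $z_0,\dots,z_r$ are distinct, since the sizes $|\nu_a|$ are. Define
\begin{equation}\label{eqn:H}
H_{k\ell}=\sum_{\substack{\bnu,\,\bk,\,c\\ k_c=k,\ |\nu_c|=\ell}}
\Phi_{\bnu,\bk}\prod_{a\neq c}\frac{z_a}{z_c-z_a}.
\end{equation}

\begin{theorem}\label{thm:R}
The sum (\ref{eqn:H}) converges in $F_R$, and $v_R(H_{k\ell})\geq 0$.
For every $N\geq 1$ we have in $F_R$
\begin{equation}\label{eqn:R}
\cI_N=\sum_{k,\ell\geq 0}x^{kN}y^{\ell N}H_{k\ell}.
\end{equation}
\end{theorem}

\begin{proof}
Summing (\ref{eqn:Jump}) over $N$ and taking partial fractions,
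\begin{eqnarray*}
\sum_{N\geq 1}\zeta^N\cI_N
&=&\sum_{\bnu,\bk}\Phi_{\bnu,\bk}\prod_{a=0}^r\frac{\zeta z_a}{1-\zeta z_a}\\
&=&\sum_{\bnu,\bk}\Phi_{\bnu,\bk}\sum_{c=0}^r\frac{\zeta z_c}{1-\zeta z_c}
\prod_{a\neq c}\frac{z_a}{z_c-z_a}.
\end{eqnarray*}
By (\ref{eqn:Dist}) the term of (\ref{eqn:H}) indexed by $(\bnu,\bk,c)$ has valuation at least
$$\sum_{a\neq c}\max(0,v_R(z_a)-v_R(z_c))\;\geq\;\max_av_R(z_a)-v_R(z_c)\;\geq\;0.$$
After multiplication by $z_c^N$ with $N\geq 1$, its valuation is at least
$\max_av_R(z_a)$. Since $r\leq|\nu_r|$, only finitely many pairs $(\bnu,\bk)$ have
$\max_av_R(z_a)$ below a given bound. So (\ref{eqn:H}) converges, and in the
coefficient of $\zeta^N$ we may collect the terms according to $z_c$.
\end{proof}

In particular $\cI_\infty=\lim\cI_N$ exists and equals $H_{00}$. It is identified
with the supergravity index in \cite{BM, BM1}. Its value at $x=y=0$ is
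$\PE[-\hbar/\Lambda]\neq 0$, so (\ref{eqn:GG}) holds in $F_R$ with
$$G_{k\ell}=H_{k\ell}/H_{00}.$$

\section{Giant Graviton Coefficients as One-Leg Vertices}\label{sec:Vertex}

In this section we split each chain at $\nu_c$ and identify the two halves.

\subsection{The one-leg formula}
Fix a partition $\mu$. An \emph{upper configuration} $\pi^+$ is a chain
$\mu=\nu_c\subsetneq\cdots\subsetneq\nu_r$ with multiplicities $g_a\geq 1$ for $a>c$.
A \emph{lower configuration} $\pi^-$ is a chain
$\nu_0\subsetneq\cdots\subsetneq\nu_c=\mu$ with multiplicities $g_a\geq 1$ for $a<c$.
With $u_a=x^{g_a}$, put
\begin{align*}
|\pi^+|&=\sum_{a>c}g_a(|\nu_a|-|\mu|),&\cD^+&=-\sum_{a>c}(u_a\cdots u_r)^{-1}\delta_a,\\
|\pi^-|&=\sum_{a<c}g_a(|\mu|-|\nu_a|),&\cD^-&=\sum_{b\leq c}u_0\cdots u_{b-1}\,\delta_b,
\end{align*}
$$\mathsf v^\pm=\frac{\hbar}{\Lambda}\sum\frac{1-u_b\cdots u_{a-1}}{1-x}\,\delta_a\bar\delta_b,
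\qquad w(\pi^\pm)=\PE[(1-\kappa^{-1})\mathsf v^\pm].$$
The sum is over $c<b<a\leq r+1$ for $\mathsf v^+$, and over $0\leq b<a\leq c$ for
$\mathsf v^-$. Their parts of degree zero in $x$ are
$$\sum_{a>c}\big(T(\nu_a,\nu_a)-T(\nu_a,\nu_{a-1})\big),\qquad
\sum_{a<c}\big(T(\nu_a,\nu_a)-T(\nu_{a+1},\nu_a)\big),$$
so they have no constant term. Finally let
$$C_\mu=\PE\Big[\frac{(x-\hbar)D_\mu\bar D_\mu}{\Lambda(1-x)}\Big],\qquad
\Omega=\frac{\hbar-x}{\Lambda(1-x)}\,\cD^+\overline{\cD^-}.$$

\begin{theorem}\label{thm:OneLeg}
We have
\begin{equation}\label{eqn:OneLeg}
\sum_{k,\ell}X^kY^\ell H_{k\ell}=\sum_\mu Y^{|\mu|}C_\mu
\sideset{}{'}\sum_{\pi^+,\pi^-}y^{|\pi^+|-|\pi^-|}\,w(\pi^+)\,w(\pi^-)\,\PE[X\Omega].
\end{equation}
The prime denotes the following continuation. For fixed chains and a fixed
power of $X$, expand the summand as a Laurent series in the $u_a$, and replace each
resulting series $\sum_{g\geq 1}\theta^g$ by $\theta/(1-\theta)$.
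\end{theorem}

\begin{proof}
Substitute $u_c=X/\prod_{a\neq c}u_a$ in (\ref{eqn:Phi}). Since
$\sum_{b\leq c}\delta_b=D_\mu=-\sum_{a>c}\delta_a$, the pairs with $b\leq c<a$ give
$$\sum_{b\leq c<a}(1-u_b\cdots u_{a-1})\delta_a\bar\delta_b
=-D_\mu\bar D_\mu+X\,\cD^+\overline{\cD^-}.$$
Hence $\Phi_{\bnu}=C_\mu w(\pi^+)w(\pi^-)\PE[X\Omega]$. It follows that
the coefficient of $X^k$ in $y^{|\pi^+|-|\pi^-|}\Phi_{\bnu}$ is
$$\sum_{\bk:\,k_c=k}\Phi_{\bnu,\bk}\prod_{a\neq c}(z_a/z_c)^{g_a}.$$
Summing the geometric series by the stated rule gives (\ref{eqn:H}).
\end{proof}

\subsection{Identification of the weights}
Give the coordinates of $\bC^3$ the weights $p_1,p_2,x^{-1}$.
An upper configuration is a monomial ideal $I$ with one leg $\mu$: its staircase has
$g_r$ layers $\nu_r$, then $g_{r-1}$ layers $\nu_{r-1}$, and so on, followed by
infinitely many layers $\mu$. Summing over layers gives
$\cD^+=\Lambda(1-x^{-1})\chi(I)$, where $\chi(I)$ is the character of $I$.
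In the same way $\cD^-$ is the class of the torus-fixed stable pair with leg $\mu$
whose cokernel has $g_0$ layers $\mu/\nu_0$, then $g_1$ layers $\mu/\nu_1$, and so on.
In both theories the virtual cotangent character of the vertex is \cite{MNOP, PT}
$$\mathsf V^\pm=\frac{D_\mu\bar D_\mu-\cD^\pm\overline{\cD^\pm}}{\bar\Lambda\,(1-x)}.$$
The $K$-theoretic weight \cite{NO} is $\hat a(\mathsf V^\pm)$, where $\hat a$ takes sums to
products and $\hat a(w)=(w^{1/2}-w^{-1/2})^{-1}$ on monomials.

\begin{lemma}\label{lm:Weights}
We have $\hat a(\mathsf V^\pm)=(-\kappa^{1/2})^{\pm|\pi^\pm|}\,w(\pi^\pm)$.
\end{lemma}

\begin{proof}
Expand the numerator of $\mathsf V^\pm$ in the jumps. The terms
$\delta_a\bar\delta_b$ with $a=b$ cancel. Those with $a>b$ give $\mathsf v^\pm$, and
those with $a<b$ give $-\kappa\overline{\mathsf v^\pm}$. For a monomial $w$,
$$\hat a(w-\kappa/w)=-\kappa^{1/2}\,\frac{1-w/\kappa}{1-w}.$$
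It remains to compute $\rank\mathsf v^\pm$. For $1\leq a\leq r$ we have
$\delta_a=-\Lambda(B_{\nu_a}-B_{\nu_{a-1}})$. So at $p_1=p_2=x=1$ only the pairs
containing $\delta_0$ or $\delta_{r+1}$ survive, and they give
$\rank\mathsf v^\pm=\pm|\pi^\pm|$.
\end{proof}

Thus (\ref{eqn:OneLeg}) is a Donaldson--Thomas vertex and a stable pairs vertex
with the same leg, coupled by $\PE[X\Omega]$. For $\mu=\emptyset$ we have
$\Omega=(1-\kappa)\chi(I)$, which is the insertion in \cite[(16)]{BM}.

\section{Equivariant Indices on Framed Moduli Spaces}\label{sec:Framed}

In this section we show that the two expansions of $\cI_N$ are the same
formal series. The $t$-expansion is also studied in \cite{BM1}; we give a
self-contained proof of what we need. Write
$$Z_n=\sum_{|\vec\lambda|=n}W(\vec\lambda).$$

\subsection{Push-forward to the Uhlenbeck space}
We use the following facts from \cite{NY}. The framed moduli space $M(N,n)$ of
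torsion free sheaves on $\bP^2$ is smooth, and it is projective over the affine
quotient $M_0(N,n)$ of the space of ADHM data $(B_1,B_2,i,j)$.
The group $(\bC^*)^2\times GL_N$ acts on both. Restrict to the torus with
weights $p_1,p_2$ on $\bC^2$ and framing weights $x^{-1},\dots,x^{-N}$.
The fixed points are the $N$-tuples $\vec\lambda$ of size $n$, with cotangent
character $\mathsf T$. Equivariant Euler characteristics are given by the
localization formula. Hence by Lemma \ref{lm:W},
\begin{equation}\label{eqn:Chiy}
Z_n=(Qx^N)^n\sum_k(-x)^{-k}\chi(M(N,n),\Omega^k).
\end{equation}

The ring $A=\bC[M_0(N,n)]$ is generated by finitely many traces of nonempty words in
$B_1,B_2$, and by the entries of finitely many matrices $j\,\omega\,i$, where $\omega$ is
a word in $B_1,B_2$ \cite{Lus}. These generators have weights $p_1^ap_2^bx^k$ with
$a,b\geq 0$ and $a+b>0$. Only the matrix entries can have $k\neq 0$.

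\begin{lemma}\label{lm:Den}
$Z_n$ is a Laurent polynomial with integer coefficients divided by a product of factors
$1-p_1^ap_2^bx^k$ with $a,b,k\geq 0$ and $a+b>0$.
\end{lemma}

\begin{proof}
The framing weights come from a principal $\mathfrak{sl}_2\subset\mathfrak{gl}_N$.
Let $\xi$ be the vector field of the nilpotent generator which, acting on functions,
lowers the $x$-weight by one. Contraction with $\xi$ makes the sheaves
$x^{-k}\Omega^k$ into an equivariant complex. The sum in (\ref{eqn:Chiy}) is the
Euler characteristic of its hypercohomology $\mathbb H$, which is a finitely
generated $A$-module by projectivity.

For $\phi\in A$, the operator $d\phi\,\wedge$ is a homotopy between multiplication
by $\xi(\phi)$ and zero. So $\xi(A)$ annihilates $\mathbb H$. The entries of
$j\,\omega\,i$ span a representation of $\mathfrak{sl}_2$, in which every vector of
negative weight lies in the image of $\xi$. Hence all the generators with $k<0$
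act by zero. So $\mathbb H$ is finitely generated over a polynomial ring
whose variables have weights of the stated form, and the lemma follows from
Hilbert's syzygy theorem.
\end{proof}

\subsection{The monomials of the index}

\begin{proposition}\label{prop:Support}
The sum (\ref{eqn:BM}) converges in $F_R$ and in $F_t$ to the same element
of $\cR$, and this element has constant term $1$.
\end{proposition}

\begin{proof}
Write $Z_n=P_n/E_n$ as in Lemma \ref{lm:Den}. Each of the six linear forms in
(\ref{eqn:Cone}) defines a monomial valuation $v$ on $\bQ(p_1,p_2,x,y)$, with
$v(1-m)=\min(0,v(m))$ for monomials $m\neq 1$. In each case $v(E_n)=0$.
We check that $v(W(\vec\lambda))\geq 0$ for every nested tuple.
\begin{itemize}
\item For $a$ and $b$, this follows from (\ref{eqn:W2}), since neither $\cE$ nor
$\kappa^{-1}\cE$ involves $y$ or a negative power of $x$.
\item For $a+c_i$ we have $v(\kappa)=v(y)=0$, so $v(W)=0$ by (\ref{eqn:W2}).
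\item For $b+c_i$ we have $v(x)=v(Q)=0$, so $v(W)=0$ by (\ref{eqn:W1}).
\end{itemize}
Hence $v(P_n)\geq 0$ in all six cases, and $P_n\in\cR$. The denominator $E_n$ is a
unit of $\cR$, and so is the prefactor in (\ref{eqn:BM}). Finally every monomial of $Z_n$
has degree exactly $n$ in $y$, and $Z_0=1$.
\end{proof}

\section{The Expansion in $t$}\label{sec:t}

In this section we transfer Theorem \ref{thm:R} from $F_R$ to $F_t$.
Below $z$ and $z'$ run over the monomials $x^ky^\ell$ with $k,\ell\geq 0$,
and we write $H_z=H_{k\ell}$.

\subsection{An entire function}
Define
$$\Delta(\zeta)=\prod_z(1-\zeta z),\qquad
\Theta(\zeta)=\Delta(\zeta)\sum_{N\geq 1}\zeta^N\cI_N=\sum_n\Theta_n\zeta^n.$$
By Proposition \ref{prop:Support}, $\Theta_n\in\cR$. Let $e_n$ be the sum of the
first $n$ terms of the sequence $0,1,1,2,2,2,\dots$ of degrees of the monomials $z$.
Then $e_n\sim\frac{2\sqrt2}{3}n^{3/2}$.

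\begin{lemma}\label{lm:Theta}
We have $v_R(\Theta_n)\geq e_n$ and $v_t(\Theta_n)\geq e_n$. If all the $\cI_N$ are
symmetric in $p_1,p_2,Q$, then $v_t(\Theta_n)\geq 3e_n$.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:R},
\begin{equation}\label{eqn:Theta}
\Theta(\zeta)=\sum_zH_z\,\zeta z\prod_{z'\neq z}(1-\zeta z').
\end{equation}
Each term of $\Theta_n$ is $\pm H_z$ times a product of $n$ distinct monomials.
Since $v_R(H_z)\geq 0$, we get $v_R(\Theta_n)\geq e_n$.

For a monomial $m=p_1^{c_1}p_2^{c_2}x^ay^b$ put
$$d_1=a+b+2c_1,\qquad d_2=a+b+2c_2,\qquad d_3=a+b.$$
Then $v_t(m)=d_1+d_2+d_3$. If $m$ occurs in $\Theta_n$, we have just shown
$d_3\geq e_n$, and $d_1,d_2\geq 0$ by (\ref{eqn:Cone}). This gives the second bound.
The exchange of $p_i$ and $Q$ fixes $\Delta$ and exchanges $d_i$ and $d_3$.
So under the symmetry assumption $d_1,d_2\geq e_n$ as well.
\end{proof}

Thus $\Theta$ is entire over both fields. Evaluating (\ref{eqn:Theta}) at
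$\zeta=1/z$ gives
\begin{equation}\label{eqn:Res}
H_z=\frac{\Theta(1/z)}{\Delta_z},\qquad\Delta_z=\prod_{z'\neq z}(1-z'/z).
\end{equation}
Let $\cC$ be the ring of formal sums of monomials with the following properties.
Below any bound there are only finitely many monomials with $v_t$ less than that bound,
and only finitely many exponents $(a,b)$ of $x,y$ with $a+b$ less than that bound;
and the coefficient of each $x^ay^b$ lies in $\bQ[[p_1,p_2]][\hbar^{-1}]$.
This ring embeds in both $F_R$ and $F_t$. It contains $\Delta_z$, and it contains
$\Theta(1/z)$ by Lemma \ref{lm:Theta}. So $H_z$ and $G_{k\ell}$ belong to the fraction
field of $\cC$, and this defines their $t$-expansions.

\subsection{Asymptotics and convergence}

\begin{theorem}\label{thm:t}
For every $m\geq 0$ there is a constant $c_m$ such that, for all $N\geq 1$,
\begin{equation}\label{eqn:t}
v_t\Big(\frac{\cI_N}{\cI_\infty}-\sum_{k+\ell\leq m}x^{kN}y^{\ell N}G_{k\ell}\Big)
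\geq 3(m+1)N-c_m.
\end{equation}
If all the $\cI_N$ are symmetric in $p_1,p_2,Q$, then $v_t(G_{k\ell})\geq 0$ and one can take
$c_m=0$. In that case (\ref{eqn:GG}) converges order by order in $t$ for every $N\geq 1$.
\end{theorem}

\begin{proof}
By (\ref{eqn:Res}) we have $\cI_\infty=H_{00}\in\cR$. It has constant term $1$, since the
constant term of $\Theta(\zeta)$ with respect to $p_1,p_2,Q,x,y$ is $\zeta$.
So it suffices to prove the statements with $\cI_N$ and $H_z$ in place of
$\cI_N/\cI_\infty$ and $G_{k\ell}$.

For $s\geq 0$ let $A_s$ be the ring of series $\phi=\sum\phi_n\zeta^n$ over $F_t$ with
$v_t(\phi_n)-sn\to\infty$. It carries the multiplicative Gauss valuation
$v^{(s)}(\phi)=\min_n(v_t(\phi_n)-sn)$. Choose $3m<s<3m+3$, and write
$\Delta=\Delta'\Delta''$, where $\Delta'$ is the product of the factors with
$\deg z\leq m$. Then $\Delta''$ is a unit of $A_s$ with $v^{(s)}(\Delta'')=0$. Put
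$$R_m=\sum_{N\geq 1}\zeta^N\cI_N-\sum_{\deg z\leq m}\frac{H_z}{1-\zeta z}.$$
Then
\begin{equation}\label{eqn:Rm}
\Delta'R_m=\frac{\Theta}{\Delta''}-\sum_{\deg z\leq m}H_z\,\frac{\Delta'}{1-\zeta z}
\end{equation}
lies in $A_s$. By (\ref{eqn:Res}) it vanishes at the zeros of $\Delta'$, which are simple
and lie in the disc $v_t(\zeta)\geq -s$. Hence $R_m\in A_s$, and
\begin{equation}\label{eqn:Est}
v_t\Big(\cI_N-\sum_{\deg z\leq m}z^NH_z\Big)\geq sN+v^{(s)}(R_m).
\end{equation}
Apply this with $m+1$ in place of $m$, and move the finitely many terms with
$\deg z=m+1$ into the error. This proves (\ref{eqn:t}).

Now assume the symmetry. By Lemma \ref{lm:Theta}, for every $s\geq 0$,
$$v^{(s)}(\Theta)\geq\min_n(3e_n-sn)=\sum_z\min(0,v_t(z)-s)=v^{(s)}(\Delta).$$
Take $s=v_t(z)$. By (\ref{eqn:Dist}) the right-hand side is then $v_t(\Delta_z)$,
and $v_t(\Theta(1/z))\geq v^{(s)}(\Theta)$. So $v_t(H_z)\geq 0$.
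For $3m<s<3m+3$, every term on the right of (\ref{eqn:Rm}) now has Gauss
valuation at least $v^{(s)}(\Delta')$. Hence $v^{(s)}(R_m)\geq 0$, and we let
$s\to 3m+3$ in (\ref{eqn:Est}).
\end{proof}

\begin{remark}\label{rmk:Unique}
Property (\ref{eqn:t}) determines the $G_{k\ell}$. Indeed, let $\gamma_z$ be the difference of two
solutions. Then $\sum_{\deg z\leq m}\gamma_z/(1-\zeta z)$ lies in $A_s$ for $s<3m+3$.
So it has no pole at any $1/z$, and $\gamma_z=0$. An expansion (\ref{eqn:GG}) that
converges in $t$ for all $N\geq 1$ satisfies (\ref{eqn:t}), so it has these coefficients.
\end{remark}

\section{Examples}\label{sec:Examples}

In this section we compare the terms $G_{0\ell}$ with the predictions from M2-branes,
and record a consequence of Lemma \ref{lm:Theta}.

\subsection{Giants of one kind}
Define
$$P_\mu(\theta)=\sum_{\pi^-}\theta^{|\pi^-|}w(\pi^-).$$
At $X=0$ the sum (\ref{eqn:OneLeg}) factors, and the sum over $\pi^+$ converges
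without continuation. We apply the $K$-theoretic DT/PT vertex correspondence
\cite{KLT}. It states that the series $\sum q^{|\pi^+|}\hat a(\mathsf V^+)$ for a leg $\mu$,
divided by the same series for the empty leg, equals $\sum q^{|\pi^-|}\hat a(\mathsf V^-)$.
Take $q=-y\kappa^{-1/2}$. By Lemma \ref{lm:Weights} this ratio is $P_\mu(Q)$. Therefore
\begin{equation}\label{eqn:M2}
G_{0\ell}=\sum_{|\mu|=\ell}\PE\Big[\frac{(1-\kappa^{-1})\,T(\mu,\mu)}{1-x}\Big]
P_\mu(Q)\,P_\mu(y^{-1}),
\end{equation}
where the last factor is continued as in Theorem \ref{thm:OneLeg}.
This is the index of $\ell$ M2-branes in its factorized form, as a sum over vacua of
products of two blocks (cf.\ \cite[Section V]{BM}). The four transverse
weights are $p_1,p_2,Q,y^{-1}$, and their product is $x$.

\subsection{A single giant}
For $\mu=(1)$, a lower configuration is an integer $g\geq 0$, and
$\mathsf v^-=-\hbar\,(g)_x$. By the $q$-binomial theorem,
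$$P_{(1)}(\theta)=\sum_{g\geq 0}\theta^g\prod_{j=0}^{g-1}\frac{1-\hbar x^j}{1-x^{j+1}}
=\prod_{j\geq 0}\frac{1-\hbar x^j\theta}{1-x^j\theta}.$$
The continued sum at $\theta=y^{-1}$ is the same product. To see this, multiply both by
$\prod_j(1-x^j/y)$; they become equal series in $x$ and $y^{-1}$ that converge in $F_R$.
Since $T(\mu,\mu)=p_1+p_2$, equation (\ref{eqn:M2}) gives
$$G_{01}=\PE\Big[\frac{1}{1-x}\sum_{\theta\in\{p_1,\,p_2,\,Q,\,y^{-1}\}}
\Big(\theta-\frac{x}{\theta}\Big)\Big].$$
The numerator and denominator of this product lie in $\cC$, so the formula holds
in $F_t$ as well. It is the term predicted in \cite{AFI}, which was compared with
(\ref{eqn:BM}) for $N\leq 5$ to finite order in \cite{BM}.

\subsection{A recursion in the rank}
Write $\Delta(\zeta)=\sum_j(-1)^j\sigma_j\zeta^j$, so that $\sigma_j$ is the $j$-th
elementary symmetric function of the monomials $x^ky^\ell$. By Lemma \ref{lm:Theta},
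$$\cI_n=\sigma_1\cI_{n-1}-\sigma_2\cI_{n-2}+\cdots+(-1)^n\sigma_{n-1}\cI_1+O(t^{e_n}).$$
So, without any symmetry assumption, the series $\cI_N$ for all $N$ are determined through
order $t^d$ by the $O(d^{2/3})$ ranks $n$ with $e_n\leq d$.

\end{document}
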